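# Quantized Drinfeld Zastava and truncated Borel Yangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finkelberg and Rybnikov quantized the zastava space of $\widehat{\mathfrak{sp}}_N$ by Hamiltonian reduction. They conjectured that the resulting algebra is the affine Borel Yangian modulo the condition that its Cartan series be polynomials. We prove this for all $N\ge4$. For $N=2$ it fails with Drinfeld's relations and holds after an explicit modification. More generally, for every symmetrizable Kac–Moody algebra we identify a truncated Borel Yangian with an explicit algebra of difference operators, and we determine exactly when Drinfeld's relations suffice. In every untwisted affine type, including the orthogonal and exceptional ones, this algebra quantizes the normalized zastava space.

## 1. Introduction

**1.1.** Let $\hat{\mathfrak g}$ be an untwisted affine Lie algebra with set of simple roots $I$, and let $d\in\mathbb N^I$. The zastava space [BFG] is an affine partial compactification of the space of based maps of degree $d$ from $\mathbb P^1$ to the flag scheme of $\hat{\mathfrak g}$. For $\mathfrak g=\mathfrak{sp}_N$, Finkelberg and Rybnikov [FR2], continuing [FR1], constructed a quantization $\mathcal Y_d$ of its coordinate ring by quantum Hamiltonian reduction.

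The affine Borel Yangian $\mathcal Y$ is generated by currents $x_i(z)$ and by series $A_i(u)=u^{d_i}+\sum_{r\ge0}A_{i,r}u^{d_i-r-1}$. Theorem 4.6 of [FR2] presents $\mathcal Y_d$ as a quotient of $\mathcal Y$ in which the $A_i(u)$ become polynomials. Conjecture 4.10 there says that there are no further relations, so that $\mathcal Y_d$ is the *truncated Borel Yangian*
$$T_d=\mathcal Y/(A_{i,r}:\ r\ge d_i).$$
(The range is printed as $r>d_i$ in [FR2]. With the above numbering, polynomiality means $r\ge d_i$, and we read the conjecture this way.)

**1.2.** We prove the conjecture for all $N\ge4$ and all $d$ (Theorem 4.10). For $N=2$, Drinfeld's relations give an algebra with zero divisors, so the conjecture fails for them. Theorem 4.10 covers this case too, with relations (Y3) and (Y4) below in their place. From [FR2] we use the classical geometry and the PBW property. We construct the homomorphism and prove its surjectivity independently.

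**1.3.** The quiver method meets an obstacle in the orthogonal case [FR2, 1.3], and is not available in the exceptional ones. Nevertheless the statement extends to all types. We define $T_d$ for every symmetrizable Cartan matrix, and prove that it is isomorphic to an explicit algebra of difference operators (Theorem 4.8). For every untwisted affine algebra, $\operatorname{gr}T_d$ is the coordinate ring of the normalization of the zastava space. We do not discuss normality of zastava itself.

Our relations are Drinfeld's when $\min(|a_{ij}|,|a_{ji}|)\le1$ for all $i\ne j$. This includes all finite and affine types other than $A_1^{(1)}$. For every other symmetrizable Cartan matrix, Drinfeld's relations do not suffice (Proposition 4.12).

**1.4.** The difference operators go back to [GKLO]. Surjections from Yangians onto quantized Coulomb branches and zastava are known in finite ADE type [BFN, Appendix B], for simple quivers [W], and in finite BCFG type [NW]. For arbitrary quivers, Muthiah–Weekes [MW] and Jindal–Neguţ [JN] obtain surjections from shuffle algebras. The paper [MW] describes the kernel by monopole operators. It leaves open the comparison with the Yangian defined by relations, and notes that its method does not extend to the non-symmetric case.

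We borrow several ideas. Comparison in codimension one and the triangular basis are modelled on [BFN], [NW]. Descriptions by poles and residues appear in [GKV] and, for Coulomb branches, in [K]. Currents are decomposed according to their poles in [GTL]. Serre relations with polynomial coefficients, and the role of cycles, come from the theory of wheel conditions [NSS], [N1], [N2]. Our main step is an upper bound for every fiber of $T_d$ over its Cartan subalgebra (Proposition 4.5).

## 2. A difference operator approach to Drinfeld Zastava

**2.1. Cartan data.** Let $(a_{ij})$ be a symmetrizable generalized Cartan matrix, indexed by a finite totally ordered set $I$. Choose positive integers $h_i$ such that $c_{ij}=h_ia_{ij}$ is symmetric, and put $g_{ij}=\gcd(h_i,h_j)$.

For $i\ne j$ fix a set of *walls* $\Theta_{ij}=-\Theta_{ji}\subset\mathbb R\setminus\{0\}$, which is a union of $|c_{ij}|/\operatorname{lcm}(h_i,h_j)$ distinct cosets of $g_{ij}\mathbb Z$. Then $\Theta_{ij}\cap(0,h_i)$ has $|a_{ji}|$ elements. Put
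$$\Xi_{ij}=\Theta_{ij}\cap(0,h_i)\cap(h_i-h_j,h_i),\qquad \zeta^+_{ij}(x)=\prod_{\theta\in\Xi_{ij}}(x+\theta),\qquad \zeta^-_{ij}(x)=\prod_{\theta\in\Xi_{ji}}(x-\theta).$$
Both polynomials have degree $\min(|a_{ij}|,|a_{ji}|)$. If this is always at most $1$, the matrix is called *strongly symmetrizable* [N2]. In that case the *standard walls* are $\Theta_{ij}=g_{ij}(\frac12+\mathbb Z)$ for $a_{ij}\neq0$.

For $\widehat{\mathfrak{sp}}_{2n}$ we take $I=\{0,\dots,n\}$, $h_0=h_n=2$, $h_l=1$ otherwise, and $\Theta_{l,l+1}=\frac12+\mathbb Z$. These walls are standard for $n\ge2$. For $n=1$ we have $c_{01}=-4$, and they form two cosets of $2\mathbb Z$.

**2.2. Difference operators.** Let $S$ be a set of *particles*, $d_i$ of them of color $i$. We write $i(s)$ for the color of $s$, and abbreviate $h_s=h_{i(s)}$, $\Theta_{st}=\Theta_{i(s)i(t)}$. Put
$$R=\mathbb C[w_s]_{s\in S},\qquad K=\operatorname{Frac}R,\qquad W=\textstyle\prod_i S_{d_i},\qquad \Lambda=R^W,\qquad A_i(u)=\prod_{i(s)=i}(u+w_s).$$
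Let $\mathcal D=\bigoplus_{\lambda\in\mathbb N^S}K\mathsf u^\lambda$, where $\mathsf u_s$ acts on $K$ by the shift $w_s\mapsto w_s+h_s$. We regard $\mathsf u_s$ as a step forward of the particle $s$. In a product, the steps are made from left to right. Give $\mathsf u_s$ the weight $\alpha_{i(s)}$, and put $\kappa_\beta=\dim_K\mathcal D_\beta$. Thus
$$\sum_\beta\kappa_\beta e^\beta=\prod_i(1-e^{\alpha_i})^{-d_i}.$$

Define
$$\mathsf m_\lambda=\prod_{i(s)<i(t)}\ \prod_{\substack{\theta\in\Theta_{st}\\0<\theta<h_s\lambda_s-h_t\lambda_t}}(w_s-w_t+\theta),\qquad r_\lambda=\mathsf m_\lambda\prod_{i(s)=i(t)}\ \prod_{0\le k<\lambda_s-\lambda_t}(w_s-w_t+kh_s)^{-1}.$$
Let $y_s=r_\lambda\mathsf u^\lambda$, where $\lambda$ is the basis vector attached to $s$. For $s\ne t$ of colors $i,j$, and $x=w_s-w_t$, cancelling common factors gives
$$(x+h_i)y_sy_t=(x-h_i)y_ty_s\quad(i=j),\qquad \zeta^-_{ij}(x)y_sy_t=\zeta^+_{ij}(x)y_ty_s\quad(i\ne j).\tag{1}$$

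Let $\mathcal A=\bigoplus_\beta\mathcal A_\beta$, where $\mathcal A_\beta$ consists of the $W$-invariant operators $X=\sum f_\lambda\mathsf u^\lambda\in\mathcal D_\beta$ such that

- (A1) $X(\Lambda)\subset\Lambda$;
- (A2) $f_\lambda$ vanishes along every component of $\{\mathsf m_\lambda=0\}$.

Fix $\beta$ and a height one prime $\mathfrak p=(\pi)$ of $R$. Suppose that $\pi=w_s-w_t+kh_s$, with $i(s)=i(t)$ and $k\in\mathbb Z$. Define $\lambda'$ by $\lambda'_s=\lambda_t+k$ and $\lambda'_t=\lambda_s-k$, leaving the other entries unchanged. If $\lambda'\in\mathbb N^S$ and $\lambda'\ne\lambda$, we call $\{\lambda,\lambda'\}$ a *pair*. All other $\lambda$ are *single*. For any other $\mathfrak p$, every $\lambda$ is single.

**Lemma 2.3.** *(a) The $R_{\mathfrak p}$-span of the tuples $(\mathsf u^\lambda(\phi))_\lambda$, $\phi\in\Lambda$, consists of all tuples $(a_\lambda)$ over $R_{\mathfrak p}$ with $a_\lambda\equiv a_{\lambda'}\bmod\pi$ for every pair.*

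*(b) We have $X(\Lambda)\subset R_{\mathfrak p}$ if and only if $f_\lambda\in R_{\mathfrak p}$ for single $\lambda$, and $\pi f_\lambda,\ f_\lambda+f_{\lambda'}\in R_{\mathfrak p}$ for pairs.*

*Proof.* The homomorphisms $\mathsf u^\lambda,\mathsf u^\mu:\Lambda\to R/\mathfrak p$ agree exactly when the colored multisets $\{w_s+h_s\lambda_s\}$ and $\{w_s+h_s\mu_s\}$ agree modulo $\mathfrak p$. Up to sign, $\mathfrak p$ contains at most one form $w_s-w_t+c$. So agreement means that $\mu=\lambda$ or that $\{\lambda,\mu\}$ is a pair. By the Chinese remainder theorem, the span is the product of its projections to the singles and the pairs. For a pair, the two values on $\sum w_r^2$ differ by $2h_s(\lambda_s-\lambda_s')\pi$. This proves (a), and (b) is its dual. ∎

In particular, the coefficients of elements of $\mathcal A$ have poles only along hyperplanes involving one color. Since $\mathsf m_{\lambda+\mu}$ divides $\mathsf m_\lambda\mathsf u^\lambda(\mathsf m_\mu)$, it follows that $\mathcal A$ is an algebra.

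**2.4. A basis.** Filter $\mathcal D$ by the degree of rational functions, choosing $\deg\mathsf u_s$ so that $\deg y_s=2$. Symbols, denoted by bars, lie in the commutative domain $K[\mathsf u_s]=K[\bar y_s]$. Let $W_\lambda$ be the stabilizer of $\lambda$, and let $\|\lambda\|^2=\sum\lambda_s^2$.

**Proposition 2.5.** *For every homogeneous $f\in R^{W_\lambda}$, the algebra $\mathcal A$ contains an element*
$$X_{\lambda,f}=\sum_{\sigma\in W/W_\lambda}\sigma(fr_\lambda\mathsf u^\lambda)+\sum_{\|\mu\|<\|\lambda\|}f_\mu\mathsf u^\mu$$
*of degree $\deg(fr_\lambda\mathsf u^\lambda)$. Let $\lambda$ run through representatives of the $W$-orbits, and $f$ through a homogeneous $\Lambda$-basis of $R^{W_\lambda}$. Then the $X_{\lambda,f}$ form a basis of the left $\Lambda$-module $\mathcal A$, and their symbols form a basis of $\operatorname{gr}\mathcal A$. In particular, $\mathcal A_\beta$ is free of rank $\kappa_\beta$.*

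*Proof.* A *schedule* is a collection of sets $S_{i,k}$, $k\ge1$, of particles of color $i$, with $|S_{i,k}|=\#\{s:i(s)=i,\ \lambda_s\ge k\}$. During the time interval $[(k-1)h_i,kh_i]$, the particles of $S_{i,k}$ move with unit speed and the other particles of color $i$ rest. Let $w_s(\tau)$ be the position at time $\tau$, with $w_s(0)=w_s$. Let $\mu_s$ be the total number of steps of $s$. Put
$$\mathsf N=\prod_{i=i(s)<j=i(t)}\ \prod_{\tau\in g_{ij}\mathbb N}\ \prod_{\theta\in\Theta_{ij}\cap(0,g_{ij})}(w_s(\tau)-w_t(\tau)+\theta),\qquad \mathsf D=\prod_{i(s)=i(t)}\ \prod_{\tau\in h_s\mathbb N}(w_s(\tau)-w_t(\tau)).$$
In both products we keep only those $s,t,\tau$ for which $s$ moves and $t$ rests just after time $\tau$.

Write $f$ as a weighted homogeneous polynomial over $\Lambda$ in the power sums of the sets $\{w_s:i(s)=i,\lambda_s\ge k\}$. Obtain $\tilde f$ by replacing these sets with
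$$Z_{i,k}=\{w_s((k-1)h_i)-(k-1)h_i:\ s\in S_{i,k}\}.$$
Define $X_{\lambda,f}=\sum\tilde f\,\mathsf N\mathsf D^{-1}\mathsf u^\mu$, summing over all schedules. This operator is $W$-invariant.

We check (A1). At any given time, the power sums of the positions of the moving, or of the resting, particles of one color are polynomials over $\Lambda$ in the power sums of the $Z_{i,k}$. These polynomials do not depend on the schedule. So the same holds for $\tilde f\,\mathsf N\,\mathsf u^\mu(\phi)$, where $\phi\in\Lambda$. For a symmetric polynomial $F$, the sum
$$\sum_{|J|=m}F(v_J)\prod_{s\in J,\,t\notin J}(v_s-v_t)^{-1}$$
is a symmetric polynomial in the $v_s$. Summing over the $S_{i,k}$ in decreasing order of $k$ therefore gives an element of $\Lambda$.

For (A2), note that the displacement of $s$ relative to $t$ goes from $0$ to $h_s\mu_s-h_t\mu_t$ in increments $0,\pm g_{ij}$. Each upward passage through a wall $\theta$ contributes the factor $w_s-w_t+\theta$ to $\mathsf N$. Hence $\mathsf m_\mu$ divides $\mathsf N$.

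Next, $\|\mu\|^2=\sum_{i,k,l}|S_{i,k}\cap S_{i,l}|\le\|\lambda\|^2$, with equality exactly when $S_{i,1}\supset S_{i,2}\supset\cdots$ for all $i$. These schedules give the stated leading terms. The degrees of $\mathsf N$ and $\mathsf D$ do not depend on the schedule, which gives the degree of $X_{\lambda,f}$.

Finally, let $X\in\mathcal A_\beta$, and let $\lambda$ have maximal norm in its support. Suppose that $f_\lambda$ has a pole along $w_s-w_t+kh_s$, where we may assume $\lambda_s\ge\lambda_t$. By Lemma 2.3 the pole is simple, and $\lambda'\ne\lambda$ lies in the support. Since
$$\|\lambda'\|^2-\|\lambda\|^2=2k(k-\lambda_s+\lambda_t),$$
we get $0\le k<\lambda_s-\lambda_t$. With (A2), this gives $f_\lambda\in R^{W_\lambda}r_\lambda$. By induction on the norm, the $X_{\lambda,f}$ span $\mathcal A$. Their symbols are independent by triangularity, and both basis assertions follow. ∎

**2.6. The classical limit.** For a height one prime $\mathfrak p$, define a ring $\mathcal O_{\mathfrak p}\subset K[\bar y]$ as follows.

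1. If $\mathfrak p=(w_s-w_t)$ with colors $i\ne j$, put $\mathcal O_{\mathfrak p}=\bigoplus_\lambda R_{\mathfrak p}\,(w_s-w_t)^{-\min(|a_{ji}|\lambda_s,\,|a_{ij}|\lambda_t)}\,\bar y^\lambda$.
2. If $\mathfrak p=(w_s-w_t)$ with equal colors, put $\mathcal O_{\mathfrak p}=R_{\mathfrak p}[\bar y_s+\bar y_t,\ (w_s-w_t)\bar y_s,\ \bar y_r\ (r\ne s,t)]$.
3. Otherwise put $\mathcal O_{\mathfrak p}=R_{\mathfrak p}[\bar y]$.

**Proposition 2.7.** $\operatorname{gr}\mathcal A=(\bigcap_{\mathfrak p}\mathcal O_{\mathfrak p})^W$.

*Proof.* The $R$-module $R\cdot\operatorname{gr}\mathcal A$ is free, so it is the intersection of its localizations. Its $W$-invariant part is $\operatorname{gr}\mathcal A$. It remains to show that $R_{\mathfrak p}\operatorname{gr}\mathcal A=\mathcal O_{\mathfrak p}$.

In cases 1 and 3 we have $\mathcal O_{\mathfrak p}=\bigoplus R_{\mathfrak p}\bar r_\lambda\mathsf u^\lambda$. This contains $\operatorname{gr}\mathcal A$ by (A2) and Lemma 2.3. The group $W$ acts freely at a general point of $\{\pi=0\}$, so the map $R_{\mathfrak p}\otimes_\Lambda R^{W_\lambda}\to\prod_{W/W_\lambda}R_{\mathfrak p}$ is bijective. Equality follows by triangularity.

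In case 2, the ring $R_{\mathfrak p}\operatorname{gr}\mathcal A$ contains all the sums $\sum_{i(r)=i}w_r^k\bar y_r$, and hence contains $\mathcal O_{\mathfrak p}$. In each weight we compare the determinants of these two lattices in the basis $\mathsf u^\mu$. Group the $\mu$ by $m=\mu_s+\mu_t$ and by their other entries.

For $\mathcal O_{\mathfrak p}$, a group gives the $m$-th symmetric power of a rank two lattice whose determinant has order $-1$. It contributes $-m(m+1)/2$. For $R_{\mathfrak p}\operatorname{gr}\mathcal A$ we use the leading terms. Two indices $\mu,(st)\mu$ with $k=|\mu_s-\mu_t|>0$ contribute at least $1-2k$, because both factors $\bar r$ have order $-k$ and the corresponding values of $f$ agree modulo $\pi$. Summing over $k=m,m-2,\dots$ gives $-m(m+1)/2$ again. So the inclusion is an equality. ∎

**2.8. Affine zastava.** Let $a_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle$ be untwisted affine. Let $Z^d$ be the normalization of the zastava space $\mathfrak U^d_{G;B}$ of [BFG]. For $\mathfrak{sp}_N$, zastava is already normal and equals the quiver variety of [FR2, Theorems 2.7, 2.10]. We use two known facts.

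**(Z1)** The variety $Z^d$ is affine and irreducible, of dimension $2|d|$. The factorization morphism $Z^d\to\operatorname{Spec}\Lambda$ has fibers of dimension $|d|$ [BFG, §15]. For $\mathfrak{sp}_N$ this also follows from [FR2, 2.5, 2.6], which make $\mathbb C[Z^d]$ a direct summand of a flat $\Lambda$-module.

**(Z2)** Étale locally on $\operatorname{Spec}\Lambda$, the variety $Z^d$ is the product of the zastava attached to the clusters of coinciding points [BFG]. A one-point factor is a plane with coordinates $w_s,\bar y_s$. The coordinate rings for two points, of equal and of different colors respectively, are
$$\mathbb C[w_s,w_t]^{S_2}[\bar y_s+\bar y_t,\ w_s\bar y_s+w_t\bar y_t],\qquad \bigoplus_{k,l\ge0}\mathbb C[w_s,w_t]\,\frac{\bar y_s^k\,\bar y_t^l}{(w_s-w_t)^{\min(|a_{ji}|k,\,|a_{ij}|l)}}.$$
Apart from the two-color case of $\widehat{\mathfrak{sl}}_2$, these are zastava of finite type and rank at most two; see [BDF, §5] and [NW, §3 and Appendix A]. All cases needed for $\mathfrak{sp}_N$, including $N=2$, are in [FR2, 2.3] and [FR1, 2.8].

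**Theorem 2.9.** *In every untwisted affine type, $\operatorname{gr}\mathcal A=\mathbb C[Z^d]$.*

*Proof.* By (Z2), $R_{\mathfrak p}\otimes_\Lambda\mathbb C[Z^d]=\mathcal O_{\mathfrak p}$ for all $\mathfrak p$. Thus $\mathbb C[Z^d]\subset(\bigcap\mathcal O_{\mathfrak p})^W$. An element of the right side is regular outside the preimage of a subset of codimension two. By (Z1) and normality, it is regular everywhere. Now apply Proposition 2.7. ∎

By (1), the induced bracket is $\{\bar y_s,w_t\}=\delta_{st}h_s\bar y_s$ and $\{\bar y_s,\bar y_t\}=-c_{i(s)i(t)}\bar y_s\bar y_t/(w_s-w_t)$. Up to sign, this is the formula of [FKMM] written in these coordinates.

## 3. Hamiltonian reduction

**3.1. Classical.** Let $N=2n$. We recall the construction of [FR2, §3]. The Lie algebra $\mathfrak a=\bigoplus_{l=0}^{n-1}\mathfrak a_l$ has one summand for each edge $(l,l+1)$. The summand $\mathfrak a_l$ is spanned by commuting copies of $\mathfrak{gl}_{d_l}$ and $\mathfrak{gl}_{d_{l+1}}$, with matrix units $E_{ab}$ and $E'_{ce}$, and by elements $q_a,p_c,B_{ac}$. The $q_a$ and the $p_c$ span the standard representations of the first and the second copy. The only nonzero bracket among $q,p,B$ is $[q_a,p_c]=B_{ac}$.

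At an inner vertex $0<l<n$ we have $E,q$ from $\mathfrak a_l$ and $E',p$ from $\mathfrak a_{l-1}$. We attach to it the group $GL_{d_l}$, with Lie algebra spanned by the $E_{ab}-E'_{ba}$. To the vertices $0$ and $n$ we attach $O_{d_0}$ and $O_{d_n}$. Let $G_d$ be the product of these groups, and $\mathfrak g_d$ its Lie algebra. The elements
$$b_0=\sum q_a^2,\qquad b_l=\sum p_aq_a\quad(0<l<n),\qquad b_n=\sum p_a^2$$
are $G_d$-invariant. The variety $Z^d$ is the Hamiltonian reduction by $G_d$ of the subvariety of $\mathfrak a^*$ defined by the elements
$$\sum_bE_{ab}B_{bc}-\sum_eE'_{ce}B_{ae}+q_ap_c.\tag{2}$$
The $w_s$ are the eigenvalues of $-E$, or of $-E'$. Factorization is the decomposition into generalized eigenspaces, and $\bar y_s$ is the contribution of the eigenline of $w_s$ to $b_{i(s)}$.

**3.2. Quantum.** Let $U=U(\mathfrak a)$, and let $J$ be the left ideal generated by the elements (2). This ideal is two-sided. Put
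$$\mathcal Y_d=\big(U/(J+U\mathfrak g_d)\big)^{G_d}.$$
By [FR2, Proposition 3.5], $\operatorname{gr}\mathcal Y_d=\mathbb C[Z^d]$ for the PBW filtration. In particular, $\mathcal Y_d$ is a domain.

Reordering the factors in (2) adds a multiple of $B_{ac}$. Since the diagram is a tree, such changes are undone by adding a scalar matrix to $E$ and $E'$ at each vertex. Let $D$ and $D'$ be the commutators with $\frac12\sum E_{ab}E_{ba}$ and $\frac12\sum E'_{ce}E'_{ec}$. We may therefore take the generators of $J$ to be
$$(D-D')[q_a,p_c]+\tfrac12(q_ap_c+p_cq_a).\tag{3}$$

Identify the center of $U(\mathfrak{gl}_{d_l})$ with the symmetric polynomials in $w=-\lambda-\varrho$, where $\lambda$ is the highest weight and $\varrho$ the half-sum of positive roots. At an inner vertex the two copies give the same elements of $\mathcal Y_d$, because transposition fixes the center. We obtain a map $\Lambda\to\mathcal Y_d$, which is injective, as one sees on symbols. Define
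$$x_l(z)=\sum_{r\ge0}x_{l,r}z^{-r-1},\qquad x_{l,r}=(-D/h_l-h_l/2)^r\,b_l,$$
using $D'$ for $l=n$. Define $q_a(z)$ and $p_c(z)$ similarly, with coefficients $(-D-\frac12)^rq_a$ and $(-D'-\frac12)^rp_c$.

For an expression $\Phi$ in currents with variables $z_1,\dots,z_k$, let $\langle\Phi\rangle$ be the coefficient of $(z_1\cdots z_k)^{-1}$. An identity $\Phi=0$ always means that $\langle f\Phi\rangle=0$ for all polynomials $f$.

**Lemma 3.3.** *In $\mathcal Y_d$ we have, expanding in $u^{-1}$,*
$$[A_i(u),A_j(u')]=0,\qquad x_j(z)A_i(u)=\Big(1+\frac{\delta_{ij}h_i}{u+z}\Big)A_i(u)x_j(z).\tag{Y1}$$
*At the vertex $0$, and likewise with $p$ at the vertex $n$, we have*
$$\sum_a\langle f(z_1,z_2)q_a(z_1)q_a(z_2)\rangle=\langle f(z,z+1)x_0(z)\rangle.\tag{4}$$

*Proof.* Only the identities at a single vertex $l$ need proof. Let $(L,H)$ be $(GL\times GL,GL)$ at an inner vertex and $(GL,O)$ at an outer one. Let $P$ be the span of the quadratic monomials $p_aq_b$, $q_aq_b$ or $p_ap_b$, as appropriate. The coefficients of both sides lie in $PU(\mathfrak l)\cong P\otimes U(\mathfrak l)$.

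Such an element sends a vector $v$ of an $L$-module $V$ to a vector of $P\otimes V$. If it kills all $H$-fixed vectors of all irreducible $V$, then it lies in $PU(\mathfrak l)\mathfrak h\subset U\mathfrak g_d$. Indeed, $U(\mathfrak l)/U(\mathfrak l)\mathfrak h$ is the space of distributions at the base point of the affine variety $L/H$, and regular functions separate these.

The irreducible modules with an $H$-fixed vector are the $V_\lambda\boxtimes V_\lambda$ in the first case, and the $V_\lambda$ with all $\lambda_a$ even in the second. Let $v$ be such a vector. Then $b_l\otimes v$ is $H$-fixed. By the Pieri rule it equals $\sum_sv_s$, where $v_s$ lies in the constituent obtained by adding $h_l$ to $\lambda_s$.

Let $w$ be the central character of this constituent. The central character of $V$ is obtained from it by replacing $w_s$ with $w_s+h_l$. So $D$ acts on this component by $-h_l(w_s+h_l/2)$, and $x_{l,r}$ sends $v$ to $\sum_sw_s^rv_s$. This gives (Y1).

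For (4), the constituent of $\mathbb C^{d_l}\otimes\mathbb C^{d_l}\otimes V_\lambda$ with $\lambda_s$ increased by $2$ arises only through the one with $\lambda_s$ increased by $1$. On it $(z_1,z_2)$ takes the value $(w_s,w_s+1)$. ∎

In any algebra where (Y1) holds with polynomial $A_i(u)$, the coefficient of $u^{-1}$ gives
$$A_i(-z)x_i(z)=0.\tag{5}$$
Thus $\sum_r\Lambda x_{i,r}$ is a quotient of the bimodule $F_i=\Lambda[z]/(A_i(-z))$. Here $z$ is identified with one $w_s$ of color $i$, and the right action is twisted by $\mathsf u_s$. In particular, the commutator with $\sum_{i(s)=i}w_s^k$ multiplies $x_i(z)$ by $z^k-(z+h_i)^k$.

**Proposition 3.4.** *In $\mathcal Y_d$ we have*
$$(z-z'+h_i)\,x_i(z)x_i(z')=(z-z'-h_i)\,x_i(z')x_i(z),\tag{Y2}$$
$$\zeta^-_{ij}(z-z')\,x_i(z)x_j(z')=\zeta^+_{ij}(z-z')\,x_j(z')x_i(z)\qquad(i\ne j).\tag{Y3}$$

*Proof.* Relation (Y2) says that $\langle f\cdot(z-z'+h_i)x_i(z)x_i(z')\rangle=0$ for symmetric $f$. Commutators with $\Lambda$ produce all such $f$ from $f=1$. For $f=1$ the relation reads $[Db_i,b_i]=h_i^2b_i^2$. It holds because
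$$[Db_i,b_i]=\sum_{a,c}[E_{ac},b_i][E_{ca},b_i],$$
and $[E_{ac},b_i]$ equals $q_ap_c$ at an inner vertex and $2q_aq_c$ at the vertex $0$. The vertex $n$ is treated in the same way.

Relation (Y3) is clear for nonadjacent vertices. Let $j=i+1$ and $x=z-z'$. Applying polynomials in $D,D'$ to (3), we get
$$(x-\tfrac12)\,q_a(z)p_c(z')=(x+\tfrac12)\,p_c(z')q_a(z)\quad\text{in }U/J.$$
Use this to move $h_i$ currents $q$ past $h_j$ currents $p$, and contract the indices. At an outer vertex apply (4). At an inner vertex use $x_l(z)=\sum p_aq_a(z)=\sum p_a(z)q_a$, where the extra factor commutes with $\mathfrak a_i$. We obtain
$$\prod_{r,r'}(x+r-r'-\tfrac12)\;x_i(z)x_j(z')=\prod_{r,r'}(x+r-r'+\tfrac12)\;x_j(z')x_i(z),$$
with $0\le r<h_i$ and $0\le r'<h_j$. This is (Y3) multiplied by a polynomial $\phi(x)$. For $(h_i,h_j)=(1,1),(2,1),(1,2),(2,2)$ we have $\phi=1,\ x+\frac12,\ x-\frac12,\ x^2-\frac14$ respectively.

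The difference of the two sides of (Y3) is thus killed by $\phi(z-z')$. By (5) it is also killed by $A_i(-z)$ and $A_j(-z')$. Hence it is killed by the nonzero element $\prod_{i(s)=i,\,i(t)=j}\phi(w_s-w_t)$ of $\Lambda$. Since $\mathcal Y_d$ is a domain, it vanishes. ∎

## 4. Yangians

**4.1. The Borel Yangian.** We return to arbitrary data as in 2.1. The algebra $\mathcal Y$ is generated by the coefficients of the series $A_i(u)$ of 1.1 and of $x_i(z)=\sum_{r\ge0}x_{i,r}z^{-r-1}$. Its relations are (Y1)–(Y3) and the following Serre relations. For $i\ne j$, $\theta\in\Xi_{ij}$ and $\theta'\in\Xi_{ji}$ with $\theta+\theta'=mh_i$, $m\in\mathbb Z$, we impose
$$\operatorname*{Sym}_{z_0,\dots,z_m}\sum_{k=0}^{m+1}(-1)^k\binom{m+1}{k}\prod_{a<k}\frac{\zeta^-_{ij}(z_a-z')}{z_a-z'-\theta'}\prod_{a\ge k}\frac{\zeta^+_{ij}(z_a-z')}{z_a-z'+\theta}\;x_i(z_0)\cdots x_i(z_{k-1})\,x_j(z')\,x_i(z_k)\cdots x_i(z_m)=0.\tag{Y4}$$

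For standard walls, $\Xi_{ij}=\{(h_i-h_j-c_{ij})/2\}$ whenever $a_{ij}\neq0$. Then $m=|a_{ij}|$, and the fractions in (Y4) equal $1$. In the generators $\mathbf x_{i,r}=\langle(-z-h_i/2)^rx_i(z)\rangle$, relations (Y2)–(Y4) become Drinfeld's quadratic and Serre relations. In particular, for $\widehat{\mathfrak{sp}}_N$ with $N\ge4$, the algebra $\mathcal Y$ is the affine Borel Yangian of [FR2, 4.4].

**4.2. Truncation.** Put $T=T_d=\mathcal Y/(A_{i,r}:r\ge d_i)$. Define $T'$ in the same way, omitting (Y4). By (5), both are quotients of the tensor algebra $\mathcal F$ of $\bigoplus_iF_i$ over $\Lambda$. So their weight components are finitely generated left $\Lambda$-modules.

A *path* is a sequence of particles $\gamma=(s_1,\dots,s_k)$. The product $y_\gamma=y_{s_1}\cdots y_{s_k}$ lies in $K\mathsf u^\lambda$ for some $\lambda$, the *endpoint* of $\gamma$. Let $z_r(\gamma)\in w_{s_r}+h_{s_r}\mathbb N$ be the position from which the $r$-th step is made.

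**Lemma 4.3.** *There is a homomorphism $\rho:T\to\mathcal A$ which is the identity on $\Lambda$ and sends $x_{i,r}$ to $\sum_{i(s)=i}w_s^ry_s$.*

*Proof.* These elements lie in $\mathcal A$ by Proposition 2.5. The assignment sends $\langle f\,x_{i_1}(z_1)\cdots x_{i_k}(z_k)\rangle$ to
$$\sum_\gamma f(z(\gamma))\,y_\gamma,\tag{6}$$
where the sum is over paths with colors $i_1,\dots,i_k$. Relation (Y1) is immediate, and (Y2), (Y3) follow from (1).

In (Y4), move the step of color $j$ to the right using (1). Put $h=h_i$ and $\xi_a=z_a-z'+\theta$. Up to a factor symmetric in the $z_a$, the coefficient becomes
$$\Sigma=\sum_k(-1)^k\binom{m+1}k\prod_{a<k}\xi_a\prod_{a\ge k}(\xi_a-mh).$$
Let $\omega=\prod_{a<b}\frac{z_a-z_b-h}{z_a-z_b}$. By (1), the ratio $y_\gamma/\omega(z(\gamma))$ is the same for all paths of color $i$ with a given endpoint. Moreover, $\omega$ vanishes at those permutations of $z(\gamma)$ which do not come from paths. So it suffices to prove
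$$\operatorname{Sym}(\Sigma\omega)=0.\tag{7}$$

The left side is a symmetric polynomial of degree at most one in each $\xi_a$. It is therefore determined by its restriction to the line $\xi_a=\xi+ah$. On this line only the identity permutation contributes, and
$$\Sigma=\xi\sum_k(-1)^k\binom{m+1}k\prod_{r=k-m}^{k-1}(\xi+rh).$$
This is zero, since the product is a polynomial of degree $m$ in $k$. ∎

**4.4. Fibers.** Fix a closed point $\mathbf w\in\operatorname{Spec}\Lambda$, that is, a configuration of particles in $\mathbb C$. Let $M$ be the right module $\mathbb C_{\mathbf w}\otimes_\Lambda T$ modulo all weights of height greater than some fixed number. It is finite dimensional and has a cyclic vector $\mathbf 1$.

By (5), $x_i(z)$ acts on $M$ as a rational function. Call a pair $v=(i,a)\in I\times\mathbb C$ a *letter*. Let $e_v(\xi)$ be the polar part of $x_i(z)$ at $a$, in the local coordinate $\xi=z-a$. For a word $\mathbf v$ in letters, let $[\mathbf v]\subset\operatorname{End}M$ be the span of the coefficients of the corresponding product of the $e_v$, taken in independent variables. Then $[\mathbf v\mathbf v']=[\mathbf v][\mathbf v']$.

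By polynomial interpolation, each relation holds separately for each choice of poles of its variables. It can then be multiplied by any power series in the local coordinates. From (Y2) and (Y3) we get the following rules for $v=(i,a)$ and $v'=(j,b)$.

- **(L1)** We have $[vv']\subset[v'v]$, unless $v'=(i,a+h_i)$, or $j\ne i$ and $a-b\in\Xi_{ji}$.
- **(L2)** If $v'=(i,a+h_i)$, then $(\xi'-\xi)e_v(\xi)e_{v'}(\xi')$ is a multiple of $e_{v'}(\xi')e_v(\xi)$.
- **(L3)** The expression $e_v^{(m)}=\prod_{r<r'}(\xi_r-\xi_{r'}-h_i)^{-1}e_v(\xi_1)\cdots e_v(\xi_m)$ is antisymmetric.

By (Y1), the space $\mathbf 1[\mathbf v]$ is $\Lambda$-stable and has at most one eigenvalue. This eigenvalue is obtained from $\mathbf w$ by moving a particle of color $i$ from $a$ to $a+h_i$ for each letter $(i,a)$ of $\mathbf v$.

**Proposition 4.5.** *For every $\mathbf w$ we have $\dim(\mathbb C_{\mathbf w}\otimes_\Lambda T_\beta)\le\kappa_\beta$. The same bound holds for $T'$ if particles of different colors in $\mathbf w$ have different imaginary parts.*

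Order the letters by the real parts of their positions, breaking ties arbitrarily. Fix $v=(i,a)$, and put $v_k=(i,a+kh_i)$. Let $\mathcal B$ be the unital algebra generated by the $[v']$ with $v'>v$. Let $\mathcal C$ be the one generated by the $[v_k]$ with $k\ge0$. We need two lemmas.

**Lemma 4.6.** *The algebra generated by $\mathcal B$ and $[v]$ equals $\mathcal B\mathcal C$.*

*Proof.* Put $\mathcal S=\sum_k[v_0v_1\cdots v_k]$. It suffices to show that $[v]\mathcal B\subset\mathcal B\mathcal S$. Indeed, then $\mathcal S\mathcal B\subset\mathcal B\mathcal S$, and the algebra in question is $\sum_m\mathcal B\mathcal S^m\subset\mathcal B\mathcal C$.

By induction on the number of letters after $v$, it suffices to prove the following claim. If $v'>v$ and $v'\ne v_{k+1}$, then $[v_0\cdots v_kv']$ lies in the sum of the spaces attached to rearrangements of this word which do not begin with $v_0$.

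*Suppose that $v'$ has color $i$.* By (L1) it moves to the front, unless $v'=v_r$ with $1\le r\le k$. In that case (L1) moves it next to the other copy of $v_r$. The space $[v_{r-1}v_rv_r]$ consists of the elements $\langle f\,e_{v_{r-1}}(\xi)\,e^{(2)}_{v_r}(\eta_1,\eta_2)\rangle$. Write $f=f_0+(\eta_1-\xi)f_1$, with $f_0,f_1$ symmetric in $\eta_1,\eta_2$. The first term gives zero by (L3). The second lies in $[v_rv_{r-1}v_r]$ by (L2). Now (L1) moves $v_r$ to the front.

*Suppose that $v'=(j,b)$ with $j\neq i$.* By (L1) it moves to the front, unless $\theta'=a+lh_i-b$ lies in $\Xi_{ji}$ for some $0\le l\le k$. There is at most one such $l$, because $\Xi_{ji}$ lies in an open interval of length $h_i$. Move $v'$ to the place just after $v_l$.

Since $v'>v$, we have $\theta'\le lh_i$. So $m=\lceil\theta'/h_i\rceil$ satisfies $1\le m\le l$. The number $\theta=mh_i-\theta'$ belongs to $\Theta_{ij}\cap(0,h_i)$, and $\theta\ge h_i-\theta'>h_i-h_j$. Hence $\theta\in\Xi_{ij}$.

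Apply (Y4) for $\theta,\theta'$ at the letters $v_{l-m},\dots,v_l,v'$. The coefficient of the word $v_{l-m}\cdots v_lv'$ is a unit, because the elements of $\Xi_{ji}$ are distinct modulo $h_i$. So we can replace this subword by its other rearrangements. Each resulting word starts with $v_0\cdots v_{r-1}$ for some $0\le r\le l$, followed either by $v'$ or by some $v_{r'}$ with $r'>r$. In both cases (L1) moves that next letter to the front. ∎

**Lemma 4.7.** *Let $\mathbf n$ be a vector of a right $\mathcal C$-module. Suppose that $\xi^\nu\,\mathbf n\,e_{v_0}(\xi)=0$, and that $\mathbf n[v_k]=0$ for all $k\ge1$. Then the words of length $m$, applied to $\mathbf n$, span a space of dimension at most the coefficient of $q^m$ in $(1-q)^{-\nu}$.*

*Proof.* By (L1), the space $\mathbf n\mathcal C$ is spanned by the vectors $\langle f\Phi\rangle$, where $\Phi=\mathbf n\,e_{v_0}^{(m_0)}e_{v_1}^{(m_1)}\cdots$. Denote the variables of the $k$-th block by $\xi_{k,r}$.

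The expression $\Phi$ is killed by $\xi_{0,1}^\nu$. For $k\ge1$ it is also killed by $\prod_r(\xi_{k,1}-\xi_{k-1,r})$, since this factor lets us move the first $v_k$ to the front by (L2) and (L1). By (L3), the same statements hold with any variable of the block in place of its first one.

Put $m_{-1}=\nu$. Dividing by these monic polynomials, from the last block to the first, we may assume that $f$ has degree less than $m_{k-1}$ in each $\xi_{k,r}$. By antisymmetry, $\prod_k\binom{m_{k-1}}{m_k}$ monomials $f$ suffice. These products count decreasing chains of subsets of a set with $\nu$ elements, and such chains correspond to elements of $\mathbb N^\nu$. Their generating function is $(1-q)^{-\nu}$. ∎

*Proof of Proposition 4.5.* Let $\nu(v)$ be the number of particles of color $i$ at the point $a$ in $\mathbf w$. A letter $v'>v$ moves no particle of color $i$ to or from $a$. So every eigenvalue of $\Lambda$ on $\mathbf 1\mathcal B$ has exactly $\nu(v)$ such particles at $a$.

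Choose a homogeneous basis $\mathbf n_1,\mathbf n_2,\dots$ of $\mathbf 1\mathcal B$, in order of nonincreasing height, such that the spans $M^r$ of the first $r$ vectors are $\Lambda$-stable. Then $\mathbf n_r[v_k]\subset M^{r-1}$ for $k\ge1$. By this and (5), the image of $\mathbf n_r$ in $M^r\mathcal C/M^{r-1}\mathcal C$ satisfies the hypotheses of Lemma 4.7 with $\nu=\nu(v)$. Hence, coefficientwise,
$$\operatorname{ch}(\mathbf 1\mathcal B\mathcal C)\le\operatorname{ch}(\mathbf 1\mathcal B)\,(1-e^{\alpha_i})^{-\nu(v)}.$$
By Lemma 4.6, $\mathbf 1\mathcal B\mathcal C$ is the subspace generated from $\mathbf 1$ by all letters $\ge v$. Only finitely many letters act nontrivially on $M$. Descending induction over them gives $\operatorname{ch}M\le\prod_i(1-e^{\alpha_i})^{-d_i}$.

For the second assertion, define $M$ using $T'$. By (5) and induction on height, a letter $(i,a)$ acts nontrivially only if $a$ differs by an integer from a position of color $i$ in $\mathbf w$. Relation (Y4) was used only for letters of different colors whose positions have real difference. Under our hypothesis one of two such letters acts by zero, so (Y4) is not needed. ∎

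**Theorem 4.8.** *For every symmetrizable Cartan matrix, every choice of walls and every $d$, the map $\rho:T_d\to\mathcal A$ is an isomorphism. In particular, $T_d$ is a domain and is free over $\Lambda$. In untwisted affine type, $\operatorname{gr}T_d=\mathbb C[Z^d]$ for the filtration of 2.4.*

*Proof.* Fix $\beta$ and a height one prime $\mathfrak p=(\pi)$. We first show that $L=R_{\mathfrak p}\rho(T_\beta)$ contains $\mathcal A_\beta$.

The module $L$ is stable under right multiplication by $\Lambda$, and hence under the ring of tuples in Lemma 2.3(a). By Lemma 2.3(b), it suffices to find the following elements of $L$:

- for each single $\lambda$, one whose coefficient at $\mathsf u^\lambda$ has the same order along $\mathfrak p$ as $\mathsf m_\lambda$;
- for each pair, one whose coefficient at some member of the pair has a pole.

The module $L$ contains the sums (6) for all $f\in R[z_1,\dots,z_k]$. Call two paths with the same colors *congruent* if their sequences $z(\gamma)$ agree modulo $\mathfrak p$. Given $\gamma$ with endpoint $\lambda$, let $f$ be a product of factors $z_r-z_r(\gamma')$, one for each other path $\gamma'$ with the same colors and endpoint. For each $\gamma'$, choose $r$ so that $z_r(\gamma)-z_r(\gamma')$ has the least possible order. The coefficient of $\mathsf u^\lambda$ in (6) then has order
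$$\operatorname{ord}y_\gamma+\#\{\gamma'\ne\gamma\text{ congruent to }\gamma,\text{ with endpoint }\lambda\}.\tag{8}$$
In the first two cases below, $\gamma$ makes all the steps of $t$, then those of $s$, and then the others. Positions are compared modulo $\mathfrak p$.

*Case 1: $\pi=w_s-w_t+\theta$, with $i(s)\ne i(t)$ and $\theta\in\Theta_{st}$.* We may assume $\theta>0$, so that $t$ starts ahead. No two paths are congruent. The order of $y_\gamma$ is the number of times that the particle of smaller color overtakes the other. Along $\gamma$ there is at most one overtaking, and it occurs exactly when $s$ ends ahead. Hence $\operatorname{ord}y_\gamma=\operatorname{ord}\mathsf m_\lambda$.

*Case 2: $\pi=w_s-w_t+kh_s$, with $i(s)=i(t)$ and $k\in\mathbb Z$.* We may assume $k\ge0$, and $\lambda_t\ge\lambda_s$ if $k=0$. Call a step of $s$ or $t$ *ambiguous* if it is made while the two particles coincide. Then $-\operatorname{ord}y_\gamma$ is the number of ambiguous steps. Congruent paths arise only by exchanging $s$ and $t$ from such a step on.

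Our $\gamma$ has at most one ambiguous step. It has one exactly when $k>0$ and $\lambda_s>k+\lambda_t$, or $k=0$ and $\lambda_t>0$. If it has none, (8) equals $0$. If it has one, the unique other congruent path ends at $\lambda'$. Then (8) equals $0$ if $\lambda'=\lambda$, and $-1$ otherwise. Every pair has a member for which $\gamma$ has an ambiguous step, so both requirements hold.

*Case 3: any other $\mathfrak p$.* No two paths are congruent, and all the $y_\gamma$ have order zero.

Thus $\mathcal A_\beta\subset L$. In particular, $\rho(T_\beta)$ has rank $\kappa_\beta$ over $\Lambda$. By Proposition 4.5, all fibers of $T_\beta$ then have dimension exactly $\kappa_\beta$. So $T_\beta$ is projective of this rank, and $\rho$ is injective.

The module $R\rho(T_\beta)\cong R\otimes_\Lambda T_\beta$ is projective, so it is the intersection of its localizations at height one primes. It therefore contains $\mathcal A_\beta$. Averaging over $W$ gives $\mathcal A_\beta=\rho(T_\beta)$. The remaining assertions follow from Proposition 2.5 and Theorem 2.9. ∎

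**4.9. The symplectic case.** We now take the data for $\widehat{\mathfrak{sp}}_N$ fixed in 2.1.

**Theorem 4.10.** *For every even $N\ge2$ and every $d$, the elements of 3.2 define a filtered isomorphism $\varphi:T_d\to\mathcal Y_d$. Any surjection $\mathcal Y\to\mathcal Y_d$ which kills the $A_{i,r}$, $r\ge d_i$, has kernel generated by these elements. In particular, Conjecture 4.10 of* [FR2] *holds for all $N\ge4$.*

*Proof.* Lemma 3.3 and Proposition 3.4 give a homomorphism $T'\to\mathcal Y_d$. By Proposition 4.5, $T'_\beta$ has rank at most $\kappa_\beta$, which is the rank of $T_\beta$. So the kernel of $T'\to T$ is $\Lambda$-torsion. Since $\mathcal Y_d$ is a domain containing $\Lambda$, we obtain $\varphi:T\to\mathcal Y_d$.

Both in $T\cong\mathcal A$ and in $\mathcal Y_d$, the element $x_{i,r}$ has degree $r+2$ and symbol $\sum_{i(s)=i}w_s^r\bar y_s$. There are $\kappa_\beta$ ordered monomials of weight $\beta$ in the $x_{i,r}$ with $r<d_i$, and their symbols are linearly independent over $\Lambda$.

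Let $0\ne X\in T_\beta$. For some nonzero $\phi\in\Lambda$, the element $\phi X$ is a $\Lambda$-linear combination of these monomials. The symbol of this combination is the same in the two algebras. Cancelling $\bar\phi$, we see that $X$ and $\varphi(X)$ have the same degree and the same symbol. So $\operatorname{gr}\varphi$ is the isomorphism of Theorem 2.9. Since the PBW filtration is bounded below, $\varphi$ is an isomorphism.

Finally, $\mathcal Y_d$ is Noetherian, because $\mathbb C[Z^d]$ is. A surjective endomorphism of a Noetherian ring is injective, which gives the second assertion. ∎

**4.11. The range of Drinfeld's relations.** For an arbitrary symmetrizable Cartan matrix, let $T_d^{\rm Dr}$ be the truncated algebra defined with Drinfeld's relations. That is, in (Y3) and (Y4) we replace $\Xi_{ij}$ by $\{(h_i-h_j-c_{ij})/2\}$ whenever $a_{ij}\ne0$. The cycles in the next proof are analogues of Neguţ's zig-zags [N1].

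**Proposition 4.12.** *The algebra $T_d^{\rm Dr}$ is a domain for all $d$ if and only if the Cartan matrix is strongly symmetrizable. For $\widehat{\mathfrak{sp}}_2$ and $d=(1,1)$ it has zero divisors, and so is not isomorphic to $\mathcal Y_d$.*

*Proof.* One implication is Theorem 4.8. Conversely, suppose that $|a_{ij}|,|a_{ji}|\ge2$. Put $c=|c_{ij}|$, and use only the colors $i$ and $j$. For a letter $v=(k,a)$ put $\mu(v)=a+h_k/2$. For distinct letters $v,v'$ of colors $k,k'$ put
$$\epsilon(v,v')=\mu(v)-\mu(v')-c_{kk'}/2+\xi_v-\xi_{v'}.$$
The quadratic relations become
$$\epsilon(v',v)\,e_ve_{v'}=-\epsilon(v,v')\,e_{v'}e_v.\tag{9}$$
Draw an arrow $v\to v'$ when $\epsilon(v',v)$ is not a unit, that is, when $\mu(v')=\mu(v)+c_{kk'}/2$.

Consider the finite set of letters with $\mu\in[0,c)\cap\frac12\mathbb Z$. Each has an outgoing arrow inside this set: to the other color if $\mu\ge c/2$, and to the same color otherwise. Let $\Gamma$ be a shortest oriented cycle in the set. It has no chords, and it contains both colors. It has at least two letters of each color, since otherwise $\mu$ would increase by $c$ along a segment of one color. For $\widehat{\mathfrak{sp}}_2$ we take the cycle with colors $0,0,1,1$ and $\mu=0,2,0,2$.

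Call the maximal one-color segments of $\Gamma$ *runs*. Define $d$ and $\mathbf w$ by placing one particle at the start of each run. Let $\hat\Lambda$ be the completion of $\Lambda$ at $\mathbf w$. As in 4.4, the modules $\hat\Lambda\otimes_\Lambda\mathcal F$ and $\hat\Lambda\otimes_\Lambda T_d^{\rm Dr}$ decompose according to the multiset of letters. Let $\tilde Q$ and $Q$ be their summands attached to $\Gamma$.

Since $\Gamma$ has no chords, no step is made from a doubly occupied position. Hence $\tilde Q$ is free on those orderings of $\Gamma$ which traverse each run forwards. The variables $\xi_v$ of one run all act by the local coordinate of its particle.

For an ordering $\mathbf v$ of a set of letters, put $\operatorname{Sh}(\mathbf v)=\operatorname{sgn}(\mathbf v)\prod_{v\text{ before }v'}\epsilon(v,v')$, with the sign taken relative to a fixed ordering. These functions satisfy (9). By (7) they also satisfy the Serre relations.

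A Serre relation has only one letter of some color, so it involves a proper subset of $\Gamma$. This subset has an ordering $\mathbf v_0$ in which all arrows point forwards. By (9), every ordering $\mathbf v$ of it equals $\operatorname{Sh}(\mathbf v)\operatorname{Sh}(\mathbf v_0)^{-1}\mathbf v_0$. So the Serre relation follows from (9), and $Q$ is the quotient of $\tilde Q$ by (9) alone. These relations show that $Q$ has rank at most one. The kernel of the nonzero map $\operatorname{Sh}:Q\to\hat\Lambda$ is therefore torsion.

For each arrow $\mathsf a:v\to v'$ joining two runs, let $g_{\mathsf a}$ be the ordering which follows $\Gamma$ from $v'$ to $v$. Its coefficient in every relation (9) is a non-unit. So the $g_{\mathsf a}$ are linearly independent in the fiber of $Q$. On the other hand, $\operatorname{Sh}(g_{\mathsf a})=\eta_{\mathsf a}(\xi_{v'}-\xi_v)$ for a unit $\eta_{\mathsf a}$, and these differences sum to zero around the cycle. Thus $\sum_{\mathsf a}\eta_{\mathsf a}^{-1}g_{\mathsf a}$ is a nonzero torsion element of $Q$. Since $\hat\Lambda$ is flat over $\Lambda$, the algebra $T_d^{\rm Dr}$ has $\Lambda$-torsion, and so has zero divisors. ∎
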